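\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Wave breaking for the reduced Ostrovsky equation and for Camassa--Holm type equations via reciprocal transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth solution of the reduced Ostrovsky equation on the line breaks in finite time if and only if its initial curvature exceeds $1/3$ somewhere. This was predicted by Grimshaw, Helfrich and Johnson and left open by Grimshaw and Pelinovsky. We bound the lifespan explicitly, and we show that nondegenerate periodic data at distance $\eps$ above the threshold break at a time of exact order $\eps^{-5/6}$. The proofs rest on the reciprocal transformation generated by a Casimir and do not use integrability. They also give McKean's sign criterion, for every $b>1$, for the $\mu$-family and, under a mild condition on the zeros of the initial momentum, for the $b$-family. This includes the range $b>3$.
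\end{abstract}

\section{Introduction}
In 1978 L. Ostrovsky \cite{O} derived a model for long waves in a rotating fluid. When the high frequency dispersion is neglected, it becomes the reduced Ostrovsky (or Ostrovsky--Hunter) equation
\begin{equation}\label{ro}
(u_t+uu_x)_x=u .
\end{equation}
Rotation is then the only effect which opposes steepening, and the basic question is which waves break. J. Hunter \cite{H} and Y. Liu, D. Pelinovsky and A. Sakovich \cite{LPS} proved breaking for sufficiently steep data. J. Boyd \cite{B} observed numerically that much gentler waves also break, after a long time.

R. Grimshaw, K. Helfrich and E. Johnson \cite{GHJ} concluded from formal arguments and computations that breaking occurs exactly when $1-3u_0''$ is negative somewhere. R. Grimshaw and D. Pelinovsky \cite{GP} proved global existence for $u_0\in H^3(\R)$ with $1-3u_0''>0$, and left finite time breaking in the sign-changing case as a conjecture.

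Equation (\ref{ro}) belongs to the family
\begin{equation}\label{fam}
m_t+um_x+b\,u_xm=0,\qquad m=\kappa+\alpha u-u_{xx},\qquad \alpha\in\{0,1\},
\end{equation}
where $b$ and $\kappa$ are constants. Indeed the $x$-derivative of (\ref{ro}) is (\ref{fam}) with $\alpha=0$, $b=3$, $\kappa=1/3$. For $\alpha=0$, $u$ periodic and $\kappa$ equal to the mean of $u$, one gets the $\mu$-family \cite{KLM,LMT}. For $\alpha=1$ one gets the $b$-family \cite{DHH}, which contains the Camassa--Holm (CH, $b=2$) and Degasperis--Procesi (DP, $b=3$) equations.

H. McKean \cite{MK} discovered that a CH solution breaks exactly when some positive momentum $m$ lies to the left of some negative momentum. See \cite{JNZ,LLY} for other proofs and more general data. The sharp criterion for DP was obtained recently by Z. Luo, W. Ye and Z. Yin \cite{LYY}. S. Preston \cite{P} proved the criterion for the $\mu$-family with $b=2$ and $b=3$. The second case is equivalent to periodic (\ref{ro}) when the mean is not zero, so on the circle the qualitative prediction of \cite{GHJ} already follows from his theorem.

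For other values of $b>1$, the published blow-up results known to us give only sufficient conditions \cite{EY,Z}. Most of them use the positivity of $bu^2+(3-b)u_x^2$, the source of the nonlocal pressure, which fails for $b>3$.

Our method comes from the work of S. Abenda and T. Grava \cite{AG}. They studied CH through the reciprocal transformation of B. Fuchssteiner \cite{F}, which is generated by the Casimir $\int\sqrt m\,dx$, and through its average. For (\ref{fam}) the corresponding transformation is \cite{DHH}
\begin{equation}\label{rec}
dy=\rho\,dx-\rho u\,dt,\qquad \rho=|m|^{1/b}.
\end{equation}
In \cite{AG} the momentum is positive and the transformation links two integrable hierarchies. We apply it on a single interval of negative momentum. For $\alpha=0$ the function $V=-\log\rho$ then satisfies
\[
V_{ty}=\kappa e^{V}+e^{-(b-1)V}
\]
on a rectangle whose sides are the lifespan and the Casimir of the interval. We show that for $\kappa>0$ and $b>1$ the area of such a rectangle has a universal bound. For (\ref{ro}) this gives
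\[
T\le \frac{3\pi e}{2^{1/3}}\left(\int_I(3u_0''-1)^{1/3}dx\right)^{-1}
\]
for every interval $I$ on which $3u_0''>1$, and proves the conjecture.

A conservation law of the transformed equation, integrated in time, gives a matching lower bound near the threshold. For instance, the solution with $u_0=A\cos x$, $A>0$, is global for $A\le1/3$, and it breaks at a time comparable to $(3A-1)^{-5/6}$ as $A\downarrow1/3$. The breaking time in this regime was studied numerically and formally in \cite{B,GHJ}. We know of no earlier proof of its order.

The area bound also extends Preston's theorem to every $b>1$, and it proves the breaking criterion proposed by E. Johnson and R. Grimshaw \cite{JG} for the modified reduced Ostrovsky equation.

For $\alpha=1$ the coefficient of $e^V$ is $\kappa+u$, on which we have no control. We remove this term by a projective change of coordinate and are left with the Liouville equation. In this way we prove, for every $b>1$, that a change of sign of $m$ from positive to negative forces blow-up. McKean's criterion follows for all initial momenta except those whose sign alternates along a set of Cantor type, which we do not treat.

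Two further ingredients have antecedents. The link between (\ref{ro}) and the Tzitz\'eica equation, and the growth of the ratio of Jacobians across an interval of negative momentum, appear in \cite{GHJ,GP}. Comparison with the Liouville equation was used to prove breakdown for other Euler--Arnold equations by M. Bauer, S. Preston and J. Valletta \cite{BPV}.

\section{The reciprocal transformation on an interval of negative momentum}
In this section we fix the class of solutions, transform (\ref{fam}) and prove the area bound. Throughout the paper
\[
b>1,\qquad \beta=b-1 .
\]
A solution of (\ref{fam}) in the sense of distributions, on a time interval containing $0$, is called \emph{regular} if $u,u_x,u_{xx}$ are continuous and $u,u_x$ are bounded on compact time intervals. Periodic functions are regarded as functions on $\R$. The flow and its Jacobian are defined by
\[
q_t(X,t)=u(q(X,t),t),\qquad q(X,0)=X,\qquad J=q_X>0 .
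\]
Integrating (\ref{fam}) along the flow we get, with $m_0=m(\cdot,0)$,
\begin{equation}\label{lag}
(\log J)_t=u_x(q,t),\qquad m(q,t)=m_0J^{-b},\qquad m\,dx=m_0J^{-\beta}dX .
\end{equation}

We use the standard local theory in the following form. Let $u_0\in H^k$, with $k\ge3$ an integer, and consider one of these problems:
\begin{itemize}
\item equation (\ref{ro}) on the line, or on a circle with zero mean \cite{SSK,LPS};
\item the $\mu$-family on a circle \cite{LMT};
\item the $b$-family with $\kappa=0$, on the line or on a circle \cite{EY,CHk}.
\end{itemize}
Each has a unique maximal solution $u\in C((-T_-,T_+);H^k)$. It is regular, and
\begin{equation}\label{cont}
T_+<\infty\quad\Longrightarrow\quad\int_0^{T_+}\big(\|u\|_\infty+\|u_x\|_\infty\big)dt=\infty ,
\end{equation}
and similarly for $T_-$. For (\ref{ro}) the $L^2$ norm is conserved.

\begin{proposition}\label{prec}
Let $u$ be a regular solution on a time interval $\mathcal I$, and let $m_0<0$ on $[X_1,X_2]$. The transformation (\ref{rec}) maps the region between the characteristics issuing from $X_1$ and $X_2$ onto the rectangle
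\[
[0,Y]\times\mathcal I,\qquad Y=\int_{X_1}^{X_2}|m_0|^{1/b}dX .
\]
In the variables $(y,t)$ the functions $V=-\log\rho$, $V_t$ and $V_{ty}=(V_t)_y$ are continuous, and
\begin{equation}\label{eqV}
x_y=e^V,\qquad V_{ty}=(\kappa+\alpha u)e^V+e^{-\beta V}.
\end{equation}
\end{proposition}

Indeed, (\ref{lag}) gives $\rho J=|m_0|^{1/b}$, so that $y=\int_{X_1}^X|m_0|^{1/b}$ along the characteristic with label $X$. Hence $x_y=1/\rho$ and $V_t=(\log J)_t=u_x$. Therefore $V_{ty}=u_{xx}e^V$, and $u_{xx}=\kappa+\alpha u+e^{-bV}$. \done

\begin{lemma}\label{area}
Let $A,B>0$ and let $\mathcal I$ be an interval of length $T\le\infty$. Suppose that $V,V_t,V_{ty}$ are continuous on $[0,Y]\times\mathcal I$ and that
\[
V_{ty}\ge Ae^V+Be^{-\beta V}.
\]
Then $YT\le\pi e\,(\beta A^\beta B)^{-1/b}$.
\end{lemma}

To prove the lemma, put $h=Y/2$. Let $V_1(t)$ and $V_2(t)$ be the averages of $V$ over $[0,h]$ and $[h,Y]$, and let $D=V_2-V_1$. With $\chi(y)=\min(y,Y-y)/h$ we have
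\[
D'=\frac1h\int_0^h\big(V_t(y+h)-V_t(y)\big)dy=\int_0^Y\chi\,V_{ty}\,dy .
\]
The average of $\log\chi$ over each half is $-1$. Jensen's inequality on each half therefore gives
\begin{equation}\label{jensen}
D'\ge\frac he\Big(Ae^{V_1}+Ae^{V_2}+Be^{-\beta V_1}+Be^{-\beta V_2}\Big).
\end{equation}
Set $c=b(A/\beta)^{\beta/b}B^{1/b}$. The inequality of the arithmetic and geometric means, with weights $\beta/b$ and $1/b$, yields
\[
Ae^{V_2}+Be^{-\beta V_1}\ge c\,e^{\beta D/b},\qquad
Ae^{V_1}+Be^{-\beta V_2}\ge c\,e^{-\beta D/b}.
\]
Thus $D'\ge (cY/e)\cosh(\beta D/b)$, and
\[
\frac{cYT}{e}\le\int_\R\frac{dD}{\cosh(\beta D/b)}=\frac{\pi b}{\beta}.
\]
This is the stated bound. \done

We apply the lemma with $A=\kappa$ and $B=1$ on compact subintervals of an interval of negative momentum. Exhausting the interval we obtain the following result, in which boundary conditions play no role.

\begin{theorem}\label{short}
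Let $\alpha=0$ and $\kappa>0$, and let $m_0<0$ on an open interval $I$. Every time interval on which the solution of (\ref{fam}) is regular has length at most
\[
\pi e\,(\beta\kappa^\beta)^{-1/b}\left(\int_I|m_0|^{1/b}dx\right)^{-1}.
\]
\end{theorem}

\section{Wave breaking for the reduced Ostrovsky equation}
We now specialize to (\ref{ro}), for which $b=3$ and $m=\frac13-u_{xx}$.

\begin{theorem}\label{main}
Let $u_0\in H^3$ on the line, or on a circle with zero mean, and let $u$ be the maximal solution of (\ref{ro}).

(i) If $3u_0''\le1$ everywhere, then $T_\pm=\infty$, and $u,u_x$ are bounded uniformly in time.

(ii) If $3u_0''>1$ on an open interval $I$, then
\begin{equation}\label{life}
T_-+T_+\le\frac{3\pi e}{2^{1/3}}\left(\int_I(3u_0''-1)^{1/3}dx\right)^{-1}.
\end{equation}
On $[0,T_+)$ the function $u$ is bounded, while $u_x$ is bounded from above and unbounded from below.
\end{theorem}

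To prove (i), we note that $u_{xx}\le1/3$ at all times by (\ref{lag}). Hence $u(x+h)\le u(x)+hu_x(x)+h^2/6$ for all real $h$. The choice $h=-3u_x(x)$ gives
\[
\|u_x\|_\infty^2\le\tfrac43\|u\|_\infty .
\]
Since $u$ has a zero or decays at infinity, we also have $\|u\|_\infty^3\le3\|u\|_2^2\|u_x\|_\infty$. The $L^2$ norm is conserved, so these two inequalities bound $u$ and $u_x$, and (\ref{cont}) applies.

In (ii), the bound (\ref{life}) is theorem~\ref{short} with $\kappa=1/3$. It remains to describe the singularity. Let $\Pi$ be a Fourier multiplier whose symbol is smooth, even, compactly supported and equal to $1$ near the origin. The function $w=u-\Pi u$ satisfies
\[
w_t+uw_x=\partial_x^{-1}(1-\Pi)u+\tfrac12\partial_x\Pi(u^2)-u\,\partial_x\Pi u .
\]
By the $L^2$ bound, $\Pi u$ is bounded and the right-hand side is at most $C(1+\|w\|_\infty)$ in modulus. Hence $u$ is bounded on $[0,T_+)$. Along the flow $u_x$ has derivative $u-u_x^2$, so it is bounded from above. By (\ref{cont}) it is unbounded from below. \done

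\subsection{The breaking time near the threshold}
In this subsection we show that (\ref{life}) has the right order of magnitude for data just above the threshold. We write $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{theorem}\label{sharp}
Let $\varphi$ be smooth and $L$-periodic with zero mean. Suppose that $\max\varphi''=1/3$, that the maximum is attained only at $0$ modulo $L$, and that $\varphi''''(0)<0$. Then, for small $\eps>0$, the solution of (\ref{ro}) with $u_0=(1+\eps)\varphi$ satisfies
\[
T_+\asymp\eps^{-5/6},
\]
with constants depending only on $\varphi$.
\end{theorem}

For the proof we write $m_0=(1+\eps)(\frac13-\varphi'')-\frac\eps3$. In the period centred at $0$, the set $\{m_0<0\}$ is an interval $I=(X_-,X_+)$, and
\begin{equation}\label{m01}
\pm X_\pm\asymp\sqrt\eps,\qquad |m_0|\le\eps/3\ \text{ on } I,\qquad \int_I|m_0'|\,dX=2\eps/3 .
\end{equation}
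There are also constants $r,R_0>0$ such that
\begin{equation}\label{m02}
0\le m_0'\le CX\ \text{ on }[0,r],\qquad m_0\asymp X^2\ \text{ on }[R_0\sqrt\eps,r].
\end{equation}
Since $m_0\le-\eps/6$ on an interval of length $\asymp\sqrt\eps$, the upper bound for $T_+$ follows from (\ref{life}).

For the lower bound we introduce
\[
v=(\log J)_X,\qquad K=\int_0^tJ^{-2}dt',\qquad
z=\int_0^t\Big(\frac J3+\frac{m_0}{2J^2}\Big)dt' .
\]
By (\ref{lag}), $v_t=u_{xx}J=J/3-m_0J^{-2}$. It follows that
\begin{equation}\label{zid}
z=v+\tfrac32m_0K,\qquad z_X=\tfrac12v^2+\tfrac12m_0'K ,
\end{equation}
because in each identity both sides vanish at $t=0$ and have the same time derivative.

Where $m_0>0$ we set
\[
H=m_0^{-1/3}z=\int_0^t\Big(\frac1{3\rho}+\frac{\rho^2}2\Big)dt' .
\]
This is the time integral of the potential of the Tzitz\'eica equation into which (\ref{rec}) transforms (\ref{ro}) for $m>0$. In its derivative the terms with $K$ cancel, and (\ref{zid}) gives
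\begin{equation}\label{HX}
H_X=m_0^{-1/3}\Big(\frac{v^2}2-\frac{m_0'}{3m_0}v\Big)\ge-\frac{(m_0')^2}{18\,m_0^{7/3}}\ge-CX^{-8/3}
\quad\text{on }[R_0\sqrt\eps,r].
\end{equation}

Let $\delta=R\sqrt\eps$, where $R\ge R_0$ will be fixed below and $\eps$ is so small that $\delta\le\min(1,r/2)$. The constants $C$ do not depend on $R$ or $\eps$. Consider a time $t\ge0$ such that
\begin{equation}\label{boot}
t<T_+,\qquad t\le\delta^{-5/3},\qquad \sup_IK(\cdot,t)\le\eps^{-3/2}.
\end{equation}
These conditions then hold at all earlier positive times. We shall improve the last one by a factor $2$.

Over one period $\int J\,dX=L$ and $\int m_0J^{-2}dX=\int m\,dx=L/3$, so that $\int z\,dX=Lt/2$. Moreover $z\ge m_0K/2$. Hence $z\ge0$ outside $I$, and $\int_Iz\,dX\ge-C$ by (\ref{m01}) and (\ref{boot}). There is therefore a point of $[r/2,r]$ at which $H\le C(1+t)\le C\delta^{-5/3}$. Integrating (\ref{HX}) from $\delta$ to that point we get $H(\delta,t)\le C\delta^{-5/3}$. By (\ref{m02}),
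\begin{equation}\label{Kd}
z(\delta,t)\le C\delta^{-1},\qquad K(\delta,t)\le\frac{2z(\delta,t)}{m_0(\delta)}\le C\delta^{-3}.
\end{equation}

On $[X_-,\delta]$ the derivative $m_0'$ is negative only for $X<0$. The second identity in (\ref{zid}), together with (\ref{m01}) and (\ref{boot}), thus gives
\[
z\le C\delta^{-1}+C\eps^{-1/2}\mathbf 1_{\bar I}\qquad\text{on }[X_-,\delta].
\]
By the first identity, $v$ satisfies an upper bound of the same form. Integrating it, we find $J(\delta,t)\le CJ(X,t)$ for $X\in I$. The same holds at earlier times, so (\ref{Kd}) implies
\[
\sup_IK(\cdot,t)\le CK(\delta,t)\le CR^{-3}\eps^{-3/2}.
\]
We fix $R$ so that $CR^{-3}\le1/2$. Since $K$ is continuous and vanishes at $t=0$, the last condition in (\ref{boot}) holds whenever the first two do.

Finally, $u_x$ has a zero, so $\|u_x\|_\infty$ is at most the integral of the positive part of $u_{xx}=\frac13-m$ over a period. For the times just considered,
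\[
\int_0^t\|u_x\|_\infty\,dt'\le\frac{Lt}3+\int_I|m_0|K\,dX\le\frac{Lt}3+C .
\]
Also $\|u\|_\infty\le L\|u_x\|_\infty$. By (\ref{cont}) we conclude that $T_+>\delta^{-5/3}=R^{-5/3}\eps^{-5/6}$. \done

\subsection{The $\mu$-family and the modified equation}
Here we give two more consequences of section 2. In the $\mu$-family, $u$ is $L$-periodic and $m=\mu-u_{xx}$, where the mean $\mu$ of $u$ is conserved.

\begin{theorem}\label{mu}
For every $b>1$ and $u_0\in H^3$, the solution of the $\mu$-family has $T_+<\infty$ if and only if $m_0$ changes sign.
\end{theorem}

If $m_0$ does not change sign, then $\int|m|\,dx=|\mu|L$ bounds $u$ and $u_x$, and the solution is global. This half is known \cite{LMT}.

Suppose that $m_0$ changes sign. By the symmetry $u(x,t)\mapsto-u(-x,t)$ we may assume $\mu\ge0$. For $\mu>0$ we apply theorem~\ref{short}. For $\mu=0$ we use (\ref{jensen}), which remains valid with $A=0$, $B=1$. Since $x_y=e^V$, Jensen's inequality gives $he^{V_2}\le L$. Therefore
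\[
D'\ge\frac he\,e^{-\beta V_2}e^{\beta D}\ge\frac he\Big(\frac hL\Big)^\beta e^{\beta D},
\]
which cannot hold for all $t>0$. \done

The modified reduced Ostrovsky equation of \cite{JG} is
\begin{equation}\label{mro}
\big(u_t+\tfrac12u^2u_x\big)_x=u .
\end{equation}
It is locally well posed for the data of theorem~\ref{main} and conserves the $L^2$ norm. Its solutions continue as long as $u$ and $u_x$ stay bounded \cite{SSK}.

\begin{theorem}\label{mod}
If $|u_0'|\le1$ everywhere, the solution of (\ref{mro}) is global. If $|u_0'|>1$ on an open interval $I$, then
\[
T_-+T_+\le2\pi e\left(\int_I\sqrt{(u_0')^2-1}\,dx\right)^{-1}.
\]
\end{theorem}

Along the flow of $u^2/2$ the slope $u_x$ has derivative $u(1-u_x^2)$. Thus each of the conditions $|u_x|\le1$, $u_x>1$ and $u_x<-1$ is preserved. With the $L^2$ bound this proves the first claim.

For the second we may assume $u_0'>1$ on $I$, changing the sign of $u$ if necessary. On the image of $I$ write $u_x=\coth V$, with $V>0$, and $\rho=\sqrt{u_x^2-1}=1/\sinh V$. Along the flow, $V$ has derivative $u$ and $\rho$ has derivative $-uu_x\rho$. Hence $dy=\rho\,dx-\frac12u^2\rho\,dt$ is closed, and in the variables $(y,t)$
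\[
V_{ty}=u_x/\rho=\cosh V .
\]
Lemma~\ref{area}, with $A=B=1/2$ and $\beta=1$, gives the bound. \done

\section{Wave breaking for the $b$-family}
In this section $\alpha=1$. The substitution $u(x,t)\mapsto u(x-\kappa t,t)+\kappa$ preserves regular solutions, so we may take $\kappa=0$ and $m=u-u_{xx}$.

\begin{theorem}\label{bfam}
Let $b>1$. Suppose that there are $X_-<X_0<X_+$ such that
\begin{equation}\label{sep}
m_0\ge0\ \text{ on }[X_-,X_0],\quad m_0\le0\ \text{ on }[X_0,X_+],\quad m_0(X_-)>0>m_0(X_+).
\end{equation}
Then no regular solution with initial momentum $m_0$ exists for all $t\ge0$.
\end{theorem}

We argue by contradiction, and assume until the end of the proof that $u$ is regular on $[0,\infty)$. We keep $X_\pm$ fixed and call any $X_0$ satisfying (\ref{sep}) a \emph{separating point}. These points form a compact interval $[X_l,X_r]\subset(X_-,X_+)$, possibly a single point, on which $m_0=0$.

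\subsection{A projective coordinate}
Fix a separating point $X_0$. Let $J_0$, $U$ and $P$ be the values of $J$, $u$ and $u_x$ on its characteristic, so that $J_0'=PJ_0$. For $X\in[X_-,X_+]$, $X\ne X_0$, we define
\[
d=q(X,t)-q(X_0,t),\qquad a=J_0\coth\frac d2,\qquad Z(t)=\int_0^tJ_0U\,dt' .
\]
In the integrals below, $m$ is evaluated at the point $q(X_0,t)+s$. Solving $u_{xx}=u-m$ by variation of constants we obtain
\begin{equation}\label{voc}
u(q(X,t),t)=U\cosh d+(P+G)\sinh d,\qquad
G=-\int_0^dm\,\frac{\sinh(d-s)}{\sinh d}\,ds .
\end{equation}
By (\ref{sep}), on both sides of $X_0$,
\[
0\le G\le M,\qquad M(X,t):=-\int_0^dm\,ds .
\]
We write $a_\pm$, $G_\pm$ for the values at $X_\pm$, and we put $\Delta=a_+-a_-$.

\begin{lemma}\label{proj}
We have
\begin{equation}\label{at}
(a+Z)_t=-Ga,
\end{equation}
and
\begin{equation}\label{Delta}
2J_0\le\Delta,\qquad \Delta'\le-\min(G_+,G_-)\,\Delta .
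\end{equation}
The functions $J_0$ and $Z$ are bounded. If $\Delta\to0$ as $t\to\infty$, then $Z$ has a limit.
\end{lemma}

Indeed, (\ref{voc}) gives
\begin{equation}\label{dt}
d_t=U(\cosh d-1)+(P+G)\sinh d ,
\end{equation}
and therefore
\[
a_t=Pa-\frac{J_0\,d_t}{2\sinh^2(d/2)}=-J_0U-Ga .
\]
This is (\ref{at}), and (\ref{Delta}) follows because $\pm a_\pm\ge J_0>0$. Finally, $Z$ lies between the nondecreasing function $a_-+Z$ and the nonincreasing function $a_++Z$, whose difference is $\Delta$. \done

\subsection{The Liouville equation at the edge of the negative momentum}
In this subsection the separating point is $X_r$, and we write $J_r$ for $J_0$. We show that near $X_r$ the first term on the right of (\ref{eqV}) has a negligible effect, however large $u$ may be. Put
\[
\tau_r(t)=\int_0^tJ_r^{-\beta}dt',\qquad A(X)=\beta\int_{X_r}^X|m_0|\,dX' .
\]
Since $J_r$ is bounded, $\tau_r\to\infty$. By the definition of $X_r$, $A>0$ on $(X_r,X_+]$. For large $t$ we can thus choose $X(t)$ with
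\[
A(X(t))\,\tau_r(t)=6,
\]
and $\eta=X(t)-X_r$ tends to $0$ as $t\to\infty$.

\begin{lemma}\label{core}
As $t\to\infty$,
\[
M(X(t),t)=\Big(\frac32+o(1)\Big)\frac{\tau_r'}{\beta\tau_r},\qquad
q(X(t),t)-q(X_r,t)=o(J_r(t)).
\]
\end{lemma}

To prove the lemma we fix a large $t$ and set $w(X,t')=\beta\int_0^{t'}M(X,\cdot)$. This function is nonnegative and nondecreasing in both variables. Let $t_1\le t$ be such that $w(X(t),t_1)\le12$. We work on $(X_r,X(t)]\times[0,t_1]$, and all constants are independent of $t$ and $t_1$.

Let $|Z|\le C_0$. By (\ref{at}), the positive function $a+Z+C_0$ has time derivative at least $-M(a+Z+C_0)$. Initially $a\ge2/\eta$. Hence
\[
a\ge2e^{-12/\beta}\eta^{-1}-2C_0 .
\]
Since $\tanh(d/2)=J_r/a$ and $J_r$ is bounded, for small $\eta$ we get
\begin{equation}\label{small}
1/a=O(\eta),\qquad d=O(\eta J_r)=O(\eta).
\end{equation}

From (\ref{lag}) and $u_{xx}=u-m$ we have $\partial_t\log(J/J_r)=M+E$, where $E$ is the integral of $u$ from $q(X_r,\cdot)$ to $q(X,\cdot)$. By (\ref{voc}),
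\[
E=U\sinh d+P(\cosh d-1)+\int_0^d|m|\big(\cosh(d-s)-1\big)ds .
\]
On the other hand, (\ref{dt}) and (\ref{at}) give
\begin{align*}
2\,\partial_t\log\cosh\frac d2&=U\Big(\sinh d-2\tanh\frac d2\Big)+(P+G)(\cosh d-1),\\
2\,\partial_t\log\Big(1+\frac Za\Big)&=2U\tanh\frac d2+\frac{2GZ}{a+Z}.
\end{align*}
The sum of these two expressions contains exactly the terms of $E$ which involve $U$ and $P$. By (\ref{small}) and $G\le M$,
\[
E=2\,\partial_t\log\Big[\Big(1+\frac Za\Big)\cosh\frac d2\Big]+O(\eta M).
\]
Integrating in time we obtain $\beta\log(J/J_r)=w+O(\eta)$.

We insert this in $M=\int_{X_r}^X|m_0|J^{-\beta}dX'$ and find
\begin{equation}\label{liou}
\partial_tw=\beta M=\tau_r'\int_{X_r}^X(1+O(\eta))\,e^{-w}\,dA .
\end{equation}
In particular $w(X(t),t_1)\le6+O(\eta)<12$. By continuity we may take $t_1=t$.

The function $w^0=2\log(1+A\tau_r/2)$ solves (\ref{liou}) without the error term. Since $e^{-w}$ is $1$-Lipschitz for $w\ge0$, the difference $f(t')=\sup_X|w-w^0|(X,t')$ satisfies
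\[
f(t')\le C\eta+A(X(t))\int_0^{t'}f\,d\tau_r .
\]
Gronwall's inequality gives $f\le Ce^6\eta$. We may therefore replace $w$ by $w^0$ on the right of (\ref{liou}). At the point $(X(t),t)$ we get
\[
\beta M=(1+O(\eta))\frac{A\,\tau_r'}{1+A\tau_r/2}=\Big(\frac32+O(\eta)\Big)\frac{\tau_r'}{\tau_r}.
\]
The second claim of the lemma is contained in (\ref{small}). \done

\subsection{Blow-up versus global existence}
We now complete the proof of theorem~\ref{bfam}. We fix any separating point $X_0$, use the notation of subsection 4.1 for it, and put $\tau=\int_0^tJ_0^{-\beta}dt'$. Then $\tau\to\infty$. We keep $J_r$, $\tau_r$ and $X(t)$ from lemma~\ref{core}, and we claim that

\smallskip
(a) there is $c>0$ such that $a\ge a_++c$ on $(X_r,X(t)]$ for large $t$;

(b) $J_r\asymp J_0$, and $J_r/J_0$ has a positive limit if $\Delta\to0$.
\smallskip

If $X_0=X_r$, then (b) is trivial. In this case (a) holds because $a(X(t),t)\to\infty$ by lemma~\ref{core}, while $a_+\le\Delta(0)$.

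If $X_0<X_r$, then $G=0$ on $(X_0,X_r]$, so $a(X,t)=a(X,0)-Z(t)$ there. Since $a_++Z$ is nonincreasing,
\[
a(X_r,t)-a_+(t)\ge a(X_r,0)-a_+(0)=:2c>0 .
\]
Moreover $\gamma=-a_X(X_r,t)>0$ does not depend on $t$. As $a$ is a convex decreasing function of $d>0$, lemma~\ref{core} gives
\[
a(X_r,t)-a(X(t),t)\le\frac{\gamma}{J_r}\big(q(X(t),t)-q(X_r,t)\big)=o(1),
\]
which proves (a). Differentiating the definition of $a$ in $X$ we get
\[
\frac{J_r}{J_0}=\frac{2\gamma}{a(X_r,t)^2-J_0^2}.
\]
Here $a(X_r,t)=a(X_r,0)-Z(t)$ is bounded and is at least $J_0+2c$. Thus (b) follows from lemma~\ref{proj}.

Next we estimate $G_+$. For $0<s<d$ put $\theta=\tanh(d/2)$ and $\sigma=\tanh(s/2)$. Then
\[
\frac{\sinh(d-s)}{\sinh d}=\frac{(1-\sigma/\theta)(1-\sigma\theta)}{1-\sigma^2}\ge\Big(1-\frac\sigma\theta\Big)^2 .
\]
In the integral defining $G_+$ we have $\sigma/\theta=a_+/a$. We keep only the momentum with labels in $(X_r,X(t)]$. Using (a), $a_+\le\Delta$ and lemma~\ref{core}, we obtain
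\begin{equation}\label{Gp}
G_+\ge\Big(\frac{c}{c+\Delta}\Big)^2\Big(\frac32+o(1)\Big)\frac{\tau_r'}{\beta\tau_r}.
\end{equation}
The symmetry $u(x,t)\mapsto-u(-x,t)$ preserves (\ref{fam}) and (\ref{sep}). It gives the analogues of (b) and (\ref{Gp}) for $X_l$ and $G_-$.

By (b), $\tau_r'/\tau_r\asymp\tau'/\tau$, and the same holds on the left. Hence $G_\pm\ge c'\tau'/\tau$ for some $c'>0$ and large $t$, and (\ref{Delta}) shows that $\Delta\to0$. The second part of (b) now gives $\tau_r'/\tau_r=(1+o(1))\tau'/\tau$. Returning to (\ref{Gp}) and its analogue, we find that for large $t$
\[
G_\pm\ge\frac5{4\beta}\,\frac{\tau'}{\tau}.
\]
By (\ref{Delta}), $J_0^\beta\le\Delta^\beta\le C\tau^{-5/4}$, that is,
\[
\tau'\ge C^{-1}\tau^{5/4}.
\]
No positive function satisfies this inequality on a half-line. This contradiction proves theorem~\ref{bfam}. \done

\begin{theorem}\label{mck}
Let $b>1$ and $u_0\in H^3$, on a circle or on the line. On the line assume that $m_0=u_0-u_0''\in L^1$. Suppose that $m_0$ changes sign finitely many times on bounded intervals, or that its zero set has at most countably many connected components. Then the solution of the $b$-family has $T_+<\infty$ if and only if
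\begin{equation}\label{crit}
m_0(X_-)>0>m_0(X_+)\quad\text{for some }X_-<X_+ .
\end{equation}
\end{theorem}

Assume (\ref{crit}). If $[X_-,X_+]$ has no separating point, it contains points $X'<X''$ with $m_0(X')<0<m_0(X'')$. Then $[X_-,X']$ and $[X'',X_+]$ are disjoint intervals which again satisfy (\ref{crit}).

If no interval had a separating point, we would obtain an infinite binary tree of nested intervals. Each branch would determine a zero of $m_0$, and the zeros from different branches would be separated by points where $m_0\ne0$. There would be infinitely many changes of sign in $[X_-,X_+]$ and uncountably many components of the zero set. This contradicts the hypothesis, so theorem~\ref{bfam} applies.

The converse is the usual sign argument, which we recall. If $m_0$ has one sign, then $\|m\|_1=|\int m\,dx|$ is conserved. If it has both signs and (\ref{crit}) fails, we are on the line, with $m_0\le0$ to the left and $m_0\ge0$ to the right of some $X_0$. At $x=q(X_0,t)$,
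\[
u+u_x=\int_x^\infty e^{x-s}m(s,t)\,ds\ge0,\qquad u-u_x=\int_{-\infty}^xe^{s-x}m(s,t)\,ds\le0 .
\]
By (\ref{lag}) and $2u_xm=(u^2-u_x^2)_x$,
\[
\frac d{dt}\|m\|_1=-\beta\int u_x|m|\,dx=\beta\,(u^2-u_x^2)\big|_{x=q(X_0,t)}\le0 .
\]
In both cases $u$ and $u_x$ remain bounded, and $T_+=\infty$ by (\ref{cont}). \done

\begin{remark}
Theorems \ref{mu} and \ref{mck} fail for $0<b\le1$. In that range the Casimir $\int|m|^{1/b}dx$ bounds $\|m\|_1$ on a circle, so that every periodic solution is global.
\end{remark}

Table~\ref{tab} collects the transformed equations and the criteria.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Equation&Density $\rho$&$V_{ty}$&Finite lifespan iff\\
\hline
reduced Ostrovsky&$|m|^{1/3}$&$\frac13e^V+e^{-2V}$&$\max u_0''>1/3$\\
\hline
modified equation&$\sqrt{u_x^2-1}$&$\cosh V$&$\max|u_0'|>1$\\
\hline
$\mu$-family, $b>1$&$|m|^{1/b}$&$\mu e^V+e^{-\beta V}$&$m_0$ changes sign\\
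\hline
$b$-family, $b>1$&$|m|^{1/b}$&$ue^V+e^{-\beta V}$&(\ref{crit}) holds\\
\hline
\end{tabular}
\caption{The third column refers to the region $m<0$, or $u_x>1$ for the modified equation. The last criterion is proved under the hypotheses of theorem~\ref{mck}.\label{tab}}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{AG} S. Abenda, T. Grava, Modulation of Camassa--Holm equation and reciprocal transformations, Ann. Inst. Fourier 55 (2005).
\bibitem{BPV} M. Bauer, S. C. Preston, J. Valletta, Liouville comparison theory for breakdown of Euler--Arnold equations, J. Differential Equations 407 (2024).
\bibitem{B} J. P. Boyd, Microbreaking and polycnoidal waves in the Ostrovsky--Hunter equation, Phys. Lett. A 338 (2005).
\bibitem{CHk} O. Christov, S. Hakkaev, On the Cauchy problem for the periodic $b$-family of equations and of the non-uniform continuity of Degasperis--Procesi equation, J. Math. Anal. Appl. 360 (2009).
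\bibitem{DHH} A. Degasperis, D. D. Holm, A. N. W. Hone, Integrable and non-integrable equations with peakons, in Nonlinear Physics: Theory and Experiment II, World Scientific, 2003.
\bibitem{EY} J. Escher, Z. Yin, Well-posedness, blow-up phenomena, and global solutions for the $b$-equation, J. Reine Angew. Math. 624 (2008).
\bibitem{F} B. Fuchssteiner, Some tricks from the symmetry-toolbox for nonlinear equations: generalizations of the Camassa--Holm equation, Physica D 95 (1996).
\bibitem{GHJ} R. H. J. Grimshaw, K. Helfrich, E. R. Johnson, The reduced Ostrovsky equation: integrability and breaking, Stud. Appl. Math. 129 (2012).
\bibitem{GP} R. Grimshaw, D. Pelinovsky, Global existence of small-norm solutions in the reduced Ostrovsky equation, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{H} J. K. Hunter, Numerical solutions of some nonlinear dispersive wave equations, Lectures in Appl. Math. 26 (1990).
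\bibitem{JNZ} Z. Jiang, L. Ni, Y. Zhou, Wave breaking of the Camassa--Holm equation, J. Nonlinear Sci. 22 (2012).
\bibitem{JG} E. R. Johnson, R. H. J. Grimshaw, Modified reduced Ostrovsky equation: integrability and breaking, Phys. Rev. E 88 (2013).
\bibitem{KLM} B. Khesin, J. Lenells, G. Misio{\l}ek, Generalized Hunter--Saxton equation and the geometry of the group of circle diffeomorphisms, Math. Ann. 342 (2008).
\bibitem{LMT} J. Lenells, G. Misio{\l}ek, F. Ti\u{g}lay, Integrable evolution equations on spaces of tensor densities and their peakon solutions, Comm. Math. Phys. 299 (2010).
\bibitem{LLY} S. Liu, Z. Luo, Z. Yin, A momentum criterion for wave breaking in the Camassa--Holm equation with linear dispersion, arXiv:2611.41245.
\bibitem{LPS} Y. Liu, D. Pelinovsky, A. Sakovich, Wave breaking in the Ostrovsky--Hunter equation, SIAM J. Math. Anal. 42 (2010).
\bibitem{LYY} Z. Luo, W. Ye, Z. Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis--Procesi equation, arXiv:2611.39877.
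\bibitem{MK} H. P. McKean, Breakdown of a shallow water equation, Asian J. Math. 2 (1998); Breakdown of the Camassa--Holm equation, Comm. Pure Appl. Math. 57 (2004).
\bibitem{O} L. A. Ostrovsky, Nonlinear internal waves in a rotating ocean, Okeanologiya 18 (1978).
\bibitem{P} S. C. Preston, Solar models and McKean's breakdown theorem for the $\mu$CH and $\mu$DP equations, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{SSK} A. Stefanov, Y. Shen, P. G. Kevrekidis, Well-posedness and small data scattering for the generalized Ostrovsky equation, J. Differential Equations 249 (2010).
\bibitem{Z} Y. Zhou, On solutions to the Holm--Staley $b$-family of equations, Nonlinearity 23 (2010).
\end{thebibliography}

\end{document}
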